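\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTheta}{\boldsymbol\Theta}
\newcommand{\DA}{\boldsymbol\Delta^{\downarrow}_{\alpha}}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Br}{\operatorname{Br}}

\title{\textsc{A direct proof that stable trees are mixings of inhomogeneous continuum random trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
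\maketitle

\begin{abstract}
Wang \cite{Wang} proved that the $\alpha$-stable tree is an inhomogeneous continuum random tree whose parameter is the sequence of jumps of a normalised stable excursion. We give a short proof of this theorem, in which the law of the subtree spanned by $k$ leaves is computed exactly on both sides. Mecke's formula yields a density for the mixture, and Kendall's identity shows that the stable tree has the same density. No approximation by discrete trees is needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Two families of random real trees extend Aldous' Brownian tree \cite{Ald93} by allowing branch points of infinite degree. L\'evy trees \cite{LGLJ,DLG} are coded by excursions of spectrally positive L\'evy processes. Inhomogeneous continuum random trees, or ICRTs \cite{AP99,AP00,CP}, are assembled from line segments, according to a deterministic sequence of weights. Aldous, Miermont and Pitman \cite{AMP} predicted that a L\'evy tree is an ICRT with random weights. For stable trees, we know of three routes to this statement.

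\begin{itemize}
\item Wang \cite{Wang} proved it with the weights identified as the jumps of the stable excursion. That proof recovers both trees from the shapes of their spanning trees, and codes these shapes by processes with exchangeable increments. For the ICRT, the coding is obtained as a limit of codings of $\mathbf p$-trees.
\item Blanc-Renaudie \cite{BR21} showed that uniform trees with prescribed degrees converge to ICRTs. Randomising the degrees gives the prediction for every L\'evy tree that is a Gromov--Prokhorov limit of Bienaym\'e trees.
\item Goldschmidt and Hill \cite{GH} introduced a line-breaking construction driven by a measure-changed subordinator, and showed that it agrees with Wang's mixture. They identify the resulting tree by proving that it is the scaling limit of conditioned Bienaym\'e trees, which is the stable tree by Duquesne's theorem \cite{Duq}.
\end{itemize}

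Each route passes through a limit theorem for discrete trees. We replace this passage by an exact calculation. The closest work is \cite{GH}. The change of measure in Lemma~\ref{lem:tilt} is theirs, and so is the idea of handling it by Fourier inversion and Campbell's formula; we include a short proof starting from the stable bridge. They also compute the law of the first branch directly. Our contribution is to show that one application of Mecke's formula gives the law of the first $k$ branches for every $k$, and that Kendall's identity matches it with the classical description of the stable tree in \cite{DLG}. The further results of \cite{Wang,BR21,GH}, such as the recovery procedures and the invariance principles, are neither used nor reproved here.

After defining the two trees, we state the theorem in Section~\ref{sec:main} and the two propositions behind it in Section~\ref{sec:outline}. Section~\ref{sec:stable} concerns the stable process. The propositions are proved in Sections~\ref{sec:icrt} and~\ref{sec:span}, and the theorem in Section~\ref{sec:proof}.

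\subsection{Stable tree}

Fix $\alpha\in(1,2)$. Let $Y$ be the spectrally positive L\'evy process with $\E[e^{-zY_t}]=e^{t\psi(z)}$ for $\operatorname{Re}z\ge0$, where
\[
\psi(z)=z^\alpha=\int_0^\infty(e^{-zx}-1+zx)\,\Lambda(dx),\qquad
\Lambda(dx)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,x^{-1-\alpha}dx .
\]
Write $p_t$ for the continuous density of $Y_t$, and $Y^{\br}$ for the bridge of $Y$ from $0$ to $0$ on $[0,1]$. Shifting $Y^{\br}$ cyclically so that it starts from its infimum produces the normalised excursion $X$ \cite{Chau}. The two paths have the same jump sizes. We list these in non-increasing order as $\DA=(\Delta_i)_{i\ge1}$, which almost surely belongs to
\[
\bTheta=\Big\{\bth=(\theta_i)_{i\ge1}:\ \theta_1\ge\theta_2\ge\dots>0,\ \sum_i\theta_i^2<\infty,\ \sum_i\theta_i=\infty\Big\}.
\]
The height process of $X$ \cite{LGLJ,DLG} is the continuous process $H$ such that, for each $t$, in probability,
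\[
H_t=\frac{\Gamma(2-\alpha)}{\alpha}\lim_{\epsilon\to0}\epsilon^{\alpha-1}\,
\#\Big\{s\in(0,t]:\ X_{s-}<\inf_{[s,t]}X,\ \Delta X_s\ge\epsilon\Big\}.
\]
The \emph{stable tree} $(\cT_\alpha,d_\alpha,\mu_\alpha)$ is the quotient of $[0,1]$ by the pseudo-metric $d_\alpha(s,t)=H_s+H_t-2\inf_{[s\wedge t,s\vee t]}H$. Its root is the image of $0$, and $\mu_\alpha$ is the image of Lebesgue measure.

We view it as an element of the space $\mathbb T$ of measured real trees with the Gromov--Prokhorov distance \cite{GPW}. This distance is the infimum, over isometric embeddings of the supports of the two measures in a common metric space, of the Prokhorov distance between the image measures.

\subsection{The line-breaking algorithm and the main result}\label{sec:main}

Given $\bth\in\bTheta$, take independent Poisson processes $\xi_{i,1}<\xi_{i,2}<\cdots$ on $\R_+$, with respective rates $\theta_i$. The points $\xi_{i,j}$ with $j\ge2$ are the \emph{cutpoints}. They form a locally finite set, which we list as $\eta_1<\eta_2<\cdots$. When $\eta_k$ comes from the $i$-th process, its \emph{glue point} is $z_k=\xi_{i,1}$.

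Start from the segment $\cR_1=[0,\eta_1]$, rooted at $0$, and form $\cR_{k+1}$ by attaching the segment $(\eta_k,\eta_{k+1}]$, at its left end, to the point $z_k$ of $\cR_k$. The \emph{$\bth$-ICRT} $(\cT,d,\mu)$ is the completion of $\bigcup_k\cR_k$, equipped with the almost sure weak limit $\mu$ of the measures $\frac1k\sum_{j\le k}\delta_{\eta_j}$ \cite{AP00,CP}. Expectation under its law is denoted by $\mathbf E^{\bth}$.

\begin{thm}[Wang {\cite[Theorem 1.1]{Wang}}]\label{thm:main}
For every measurable $F:\mathbb T\to\R_+$,
\[
\int_{\bTheta}\Pp\big(\DA\in d\bth\big)\,\mathbf E^{\bth}\big[F(\cT,d,\mu)\big]=\E\big[F(\cT_\alpha,d_\alpha,\mu_\alpha)\big].
\]
\end{thm}

From now on, the algorithm is run with the random parameter $\bth=\DA$, and $\E$ averages over both the parameter and the Poisson processes. The left-hand side above is then $\E[F(\cT,d,\mu)]$.

\subsection{Outline of the proof}\label{sec:outline}

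Let $V_1,V_2,\dots$ be conditionally independent points of $\cT_\alpha$ with law $\mu_\alpha$, and let $\cT_k$ be the subtree spanned by the root and $V_1,\dots,V_k$. We compare $\cT_k$ with $\cR_k$, giving the label $j$ to $V_j$ in the former and to $\eta_j$ in the latter.

A \emph{$k$-shape} is a finite unordered rooted tree $\bt$ in which the root has one child, there are $k$ leaves labelled $1,\dots,k$, and each remaining vertex $b$ has $c_b\ge2$ children. These remaining vertices form the set $\Br(\bt)$ of branch points. If there are $n$ of them, then $\bt$ has $k+n$ edges and $\sum_b(c_b-1)=k-1$. A \emph{$k$-tree} is a pair $(\bt,\ell)$, where $\ell\in(0,\infty)^{k+n}$ assigns a length to each edge. We write $|\ell|$ for its total length.

Let $\sigma=\sum x\,\delta_s$, where the sum is over the points $(s,x)$ of a Poisson process on $\R_+\times(0,\infty)$ with intensity $ds\,x\Lambda(dx)$. Thus $L\mapsto\sigma[0,L]$ is a subordinator with Laplace exponent $\psi'(z)=\int(1-e^{-zx})\,x\Lambda(dx)$. For a $k$-shape $\bt$ and $L>0$, define a measure $G_{\bt,L}$ on $(0,\infty)$ by
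\begin{equation}\label{eq:G}
\int h\,dG_{\bt,L}=\int\E\Big[h\Big(\sigma[0,L]+\sum_{b\in\Br(\bt)}x_b\Big)\Big]\prod_{b\in\Br(\bt)}x_b^{c_b}\,\Lambda(dx_b),
\end{equation}
and set
\[
f_\bt(L)=\int x\,p_1(-x)\,G_{\bt,L}(dx).
\]

\begin{prop}[Spanning trees of the mixture]\label{prop:icrt}
For each $k\ge1$, $\cR_k$ is almost surely a $k$-tree, and
\[
\Pp\big(\cR_k\text{ has shape }\bt\text{ and lengths in }d\ell\big)=\frac{f_\bt(|\ell|)}{p_1(0)}\,d\ell .
\]
\end{prop}

\begin{prop}[Spanning trees of the stable tree]\label{prop:stable}
Let $C_\alpha=1/(\alpha\Gamma(1-1/\alpha))$. For each $k\ge1$, $\cT_k$ is almost surely a $k$-tree, and
\[
\Pp\big(\cT_k\text{ has shape }\bt\text{ and lengths in }d\ell\big)=\frac{f_\bt(|\ell|)}{C_\alpha}\,d\ell .
\]
\end{prop}

The theorem follows by letting $k\to\infty$. In the first proposition, $x$ is the total weight of the indices $i$ whose first point $\xi_{i,1}$ lies in $\cR_k$. The factor $x$ in $f_\bt$ is the rate at which the last cutpoint arrives, and the factor $p_1(-x)$ comes from the bridge. In the second, the product $x\,p_1(-x)$ appears as the density at time $1$ of the first passage time of $Y$ below $-x$.

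About the ICRT we use only its definition. About the stable tree we use scaling and the law of the subtree spanned by Poissonian marks, recalled as Theorem~\ref{thm:DLG}.

\section{Some properties of the stable process}\label{sec:stable}

\subsection{Densities, bridge and first passage times}

For $a\ge0$, we have $\operatorname{Re}\psi(a+\ii u)\sim\cos(\pi\alpha/2)|u|^\alpha$ as $|u|\to\infty$, and the cosine is negative. So $u\mapsto e^{r\psi(a+\ii u)}$ is integrable for $r>0$, and Fourier inversion of $y\mapsto e^{-ay}p_r(y)$ gives
\begin{equation}\label{eq:inv}
p_r(-x)=\frac1{2\pi}\int_\R e^{-(a+\ii u)x+r\psi(a+\ii u)}\,du,\qquad x\in\R .
\end{equation}
The bridge has no jump at time $1$. For $t<1$, its law on $[0,t]$ has density $p_{1-t}(-Y_t)/p_1(0)$ with respect to the law of $Y$ on $[0,t]$ \cite[Section VIII.3]{Ber}.

For $x>0$, the first passage time of $Y$ below $-x$ has Laplace transform $\lambda\mapsto e^{-x\lambda^{1/\alpha}}$. By Kendall's identity, it has density $r\mapsto\frac xr\,p_r(-x)$; see \cite[Theorem VII.1 and Corollary VII.3]{Ber}. (The corollary gives this for almost every $x$, and scaling extends it to every $x$.) Hence
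\begin{equation}\label{eq:kendall}
e^{-qx}=\int_0^\infty e^{-\psi(q)r}\,\frac xr\,p_r(-x)\,dr,\qquad q,x>0 .
\end{equation}

\subsection{Jumps of the normalised excursion}

\begin{lem}\label{lem:jumps}
Let $w:(0,\infty)\to[0,1]$ be measurable, with $\kappa:=\int(1-w)\,d\Lambda<\infty$. For $z\in\ii\R$, put $\psi_w(z)=\int\big(w(x)e^{-zx}-1+zx\big)\Lambda(dx)$. Then
\[
\E\Big[\prod_{i\ge1}w(\Delta_i)\Big]=\frac1{2\pi p_1(0)}\int_\R e^{\psi_w(\ii u)}\,du .
\]
\end{lem}

\begin{proof}
For a path $y$, let $W_t(y)$ be the product of $w(\Delta y_s)$ over its jump times $s\le t$. The jumps of $Y$ form a Poisson process with intensity $ds\,\Lambda(dx)$, and $Y_t$ is their compensated sum. Applying Campbell's exponential formula to the jumps larger than $\epsilon$ and letting $\epsilon\to0$, we get $\E[W_t(Y)e^{-\ii uY_t}]=e^{t\psi_w(\ii u)}$. For $t<1$, formula \eqref{eq:inv} with $a=0$ then gives
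\[
\E\big[W_t(Y^{\br})\big]=\frac{\E[W_t(Y)\,p_{1-t}(-Y_t)]}{p_1(0)}
=\frac1{2\pi p_1(0)}\int_\R e^{t\psi_w(\ii u)+(1-t)\psi(\ii u)}\,du .
\]
Let $t\uparrow1$. On the left, $W_t(Y^{\br})$ decreases to $\prod_iw(\Delta_i)$. On the right, $|\psi_w(\ii u)-\psi(\ii u)|\le\kappa$, so the integrand is dominated by $e^\kappa|e^{\psi(\ii u)}|$.
\end{proof}

\section{Spanning trees of the mixture}\label{sec:icrt}

Following \cite{BR20}, we describe the line-breaking algorithm through the measure
\[
m=\sum_{i\ge1}\Delta_i\,\delta_{\xi_{i,1}} .
\]
It is locally finite, because $\E\big[m[0,L]\mid\DA\big]\le L\sum_i\Delta_i^2$.

\subsection{A change of measure}

\begin{lem}[cf.\ Goldschmidt and Hill \cite{GH}]\label{lem:tilt}
Let $L>0$, and let $\Phi$ be a non-negative measurable function of the restriction of a measure to $[0,L]$. Then
\[
\E\Big[\Phi(m)\,e^{-\int_0^Lm[0,y]\,dy}\Big]=\frac1{p_1(0)}\,\E\Big[\Phi(\sigma)\,p_1\big(-\sigma[0,L]\big)\Big].
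\]
\end{lem}

\begin{proof}
Each side defines a finite measure on the space of finite measures on $[0,L]$. Such a measure is determined by its Laplace functional, so we may take $\Phi(m)=\exp(-\int_{[0,L]}g\,dm)$ with $g\ge0$ bounded and measurable.

Given $\DA$, the $\xi_{i,1}$ are independent exponential variables with rates $\Delta_i$. Moreover, $\int_0^Lm[0,y]\,dy=\int_{[0,L]}(L-s)\,m(ds)$. The left-hand side therefore equals $\E[\prod_iw(\Delta_i)]$, where
\[
w(x)=e^{-Lx}+\int_0^Lxe^{-xs}\,e^{-x(L-s+g(s))}\,ds=e^{-Lx}\Big(1+x\int_0^Le^{-xg(s)}\,ds\Big).
\]
We have $0\le w\le1$ and $1-w(x)=O(x^2)$ as $x\to0$, so Lemma~\ref{lem:jumps} applies. With $z=L+\ii u$,
\[
w(x)e^{-\ii ux}-1+\ii ux=\big(e^{-zx}-1+zx\big)-\int_0^Lx\big(1-e^{-(z+g(s))x}\big)\,ds .
\]
Integrating against $\Lambda$ gives $\psi_w(\ii u)=\psi(z)-\int_0^L\psi'(z+g(s))\,ds$. By Campbell's formula for $\sigma$, this means that
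\[
e^{\psi_w(\ii u)}=\E\big[\Phi(\sigma)\,e^{-z\sigma[0,L]+\psi(z)}\big].
\]
Now integrate over $u$, using Fubini's theorem and \eqref{eq:inv} with $a=L$ and $r=1$.
\end{proof}

\subsection{The law of the first $k$ branches}

We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. For a Poisson process $\mathcal P$ with diffuse $\sigma$-finite intensity $\nu$ and a measurable $J\ge0$, it states that
\begin{equation}\label{eq:mecke}
\E\Big[\sum_{\substack{a_1,\dots,a_n\in\mathcal P\\ \text{distinct}}}J(a_1,\dots,a_n;\mathcal P)\Big]
=\int\E\big[J(a_1,\dots,a_n;\mathcal P\cup\{a_1,\dots,a_n\})\big]\prod_{j=1}^n\nu(da_j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:icrt}]
Given $\DA$ and $(\xi_{i,1})_{i\ge1}$, the cutpoints of the $i$-th process form a Poisson process of rate $\Delta_i$ on $(\xi_{i,1},\infty)$, independently over $i$. Hence, given $m$, the pairs $(\eta_j,z_j)$ form a Poisson process with intensity $\mathbf 1_{\{z<y\}}\,dy\,m(dz)$. Write down the law of its first $k$ points and integrate out $z_k$. We find that $(\eta_1,\dots,\eta_k,z_1,\dots,z_{k-1})$ has conditional law
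\begin{equation}\label{eq:cox}
m[0,y_k]\;e^{-\int_0^{y_k}m[0,y]\,dy}\;dy_1\cdots dy_k\;m(dz_1)\cdots m(dz_{k-1})
\end{equation}
on the set where $0<y_1<\dots<y_k$ and $z_j<y_j$ for $j<k$. Almost surely no glue point equals $0$ or a cutpoint. So $\cR_k$ is a $k$-tree, whose branch points are the distinct values among $z_1,\dots,z_{k-1}$.

Fix a $k$-shape $\bt$. List its non-root vertices as follows: first those on the path to leaf $1$, then those on the path to leaf $2$ that are not yet listed, and so on, always moving away from the root. Given edge lengths $\ell$, lay the edges end to end on $\R_+$ in the corresponding order, each vertex $v$ contributing the edge from its parent to $v$. Let $s_v$ be the right end of that edge. The map $\ell\mapsto s=(s_v)$ takes partial sums. It is thus a volume-preserving bijection onto the set $D$ of positive vectors that increase strictly along the list. Leaf $k$ comes last, so $s_k=|\ell|$.

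For $j<k$, let $b(j)$ be the branch point at which the path to leaf $j+1$ separates from the subtree spanned by the root and leaves $1,\dots,j$. It is listed before leaf $j$, and each $b\in\Br(\bt)$ equals $b(j)$ for exactly $c_b-1$ values of $j$. By construction,
\[
\cR_k=(\bt,\ell)\quad\Longleftrightarrow\quad \eta_j=s_j\ \text{ for } j\le k,\ \text{ and }\ z_j=s_{b(j)}\ \text{ for } j<k .
\]
Let $\varphi\ge0$ be a measurable function of $s$ that vanishes outside $D$, and write $L=s_k$. By \eqref{eq:cox},
\[
\E\big[\varphi(s);\,\cR_k\text{ has shape }\bt\,\big|\,m\big]
=\int ds_1\cdots ds_k\;e^{-\int_0^Lm[0,y]\,dy}\;m[0,L]\sum_{(s_b)}\varphi(s)\prod_b m(\{s_b\})^{c_b-1}.
\]
The sum is over the families of atoms of $m$ indexed by $\Br(\bt)$. Only families of distinct atoms in $[0,L]$ contribute, since $\varphi$ vanishes outside $D$.

Take expectations, and apply Lemma~\ref{lem:tilt} for fixed $s_1,\dots,s_k$. With $h(x)=x\,p_1(-x)$, we obtain
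\begin{align*}
p_1(0)\,\E\big[\varphi(s);\,\cR_k\text{ has shape }\bt\big]
&=\int ds_1\cdots ds_k\;\E\Big[h\big(\sigma[0,L]\big)\sum_{(s_b)}\varphi(s)\prod_b\sigma(\{s_b\})^{c_b-1}\Big]\\
&=\int_Dds\;\varphi(s)\int\E\Big[h\Big(\sigma[0,L]+\sum_bx_b\Big)\Big]\prod_bx_b^{c_b-1}\,x_b\Lambda(dx_b).
\end{align*}
The second equality is \eqref{eq:mecke} for the Poisson process defining $\sigma$. By \eqref{eq:G}, the last line equals $\int_D\varphi(s)f_\bt(s_k)\,ds$, and changing variables back to $\ell$ completes the proof.
\end{proof}

\section{Spanning trees of the stable tree}\label{sec:span}

Let $\bN$ be the excursion measure of $Y$ above its infimum, and let $\zeta$ be the duration of the excursion. Under $\bN$, the height process codes a real tree as before. By scaling \cite[Section 3.3]{DLG},
\begin{equation}\label{eq:scaling}
\bN(\zeta\in dr)=C_\alpha\,r^{-1-1/\alpha}\,dr,
\end{equation}
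and given $\zeta=r$, the height process is distributed as $(r^{1-1/\alpha}H_{t/r})_{0\le t\le r}$.

Fix $q>0$ and put $\lambda=\psi(q)$. Under $\bN$, mark $[0,\zeta]$ by a Poisson process of rate $\lambda$, and let $M$ be the number of marks. Then $\bN(M\ge1)=\bN(1-e^{-\lambda\zeta})=q$.

\begin{thm}[Duquesne and Le Gall {\cite[Theorem 3.2.1]{DLG}}]\label{thm:DLG}
Under $\bN(\,\cdot\mid M\ge1)$, consider the ordered tree with edge lengths spanned by the root and the $M$ marks, which are its leaves. It is distributed as the family tree of a continuous-time branching process with one ancestor, exponential lifetimes of rate $\psi'(q)$, and offspring generating function
\[
s\mapsto s+\frac{\psi(q(1-s))}{q\,\psi'(q)} .
\]
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We first rewrite Theorem~\ref{thm:DLG} as a Laplace transform in the duration, as is done in \cite[Section 3.3]{DLG}. An individual has no child with probability $\lambda/(q\psi'(q))$, never has exactly one, and has $c\ge2$ children with probability $q^{c-1}|\psi^{(c)}(q)|/(c!\,\psi'(q))$. Consider an ordered tree with $k$ leaves and $n$ branch points. The $\bN$-measure of obtaining it, with lengths in $d\ell$, is
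\[
q\,\Big(\frac{\lambda}{q\psi'(q)}\Big)^{k}\prod_b\frac{q^{c_b-1}|\psi^{(c_b)}(q)|}{c_b!\,\psi'(q)}\cdot\psi'(q)^{k+n}e^{-|\ell|\psi'(q)}\,d\ell
=\lambda^ke^{-|\ell|\psi'(q)}\prod_b\frac{|\psi^{(c_b)}(q)|}{c_b!}\,d\ell ,
\]
where we used $\sum_b(c_b-1)=k-1$. Now label the marks uniformly at random and forget the order. A $k$-shape $\bt$ has $\prod_bc_b!$ orderings, and each labelling has probability $1/k!$. Hence
\begin{equation}\label{eq:marks}
\bN\big(M=k,\text{ shape }\bt,\text{ lengths in }d\ell\big)=\frac{\lambda^k}{k!}\,e^{-|\ell|\psi'(q)}\prod_b|\psi^{(c_b)}(q)|\,d\ell .
\end{equation}

On the other hand, given $\zeta=r$, the event $\{M=k\}$ has probability $e^{-\lambda r}(\lambda r)^k/k!$. On this event the labelled marks are independent and uniform, so they span a copy of $\cT_k$ dilated by $r^{1-1/\alpha}$. In particular, $\cT_k$ is almost surely a $k$-tree; denote its lengths by $\ell(\cT_k)$. Fix $\bt$ and a continuous $\varphi\ge0$ with compact support in $(0,\infty)^{k+n}$, and set
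\[
A(r)=C_\alpha\,r^{k-1-1/\alpha}\;\E\big[\varphi\big(r^{1-1/\alpha}\ell(\cT_k)\big);\,\cT_k\text{ has shape }\bt\big].
\]
Comparing with \eqref{eq:marks} and using \eqref{eq:scaling}, we get
\begin{equation}\label{eq:A}
\int_0^\infty e^{-\lambda r}A(r)\,dr=\int\varphi(\ell)\,e^{-|\ell|\psi'(q)}\prod_b|\psi^{(c_b)}(q)|\,d\ell<\infty .
\end{equation}

For $c\ge2$ we have $|\psi^{(c)}(q)|=\int x^ce^{-qx}\Lambda(dx)$. So \eqref{eq:G} gives
\begin{equation}\label{eq:LG}
e^{-L\psi'(q)}\prod_b|\psi^{(c_b)}(q)|=\int e^{-qx}\,G_{\bt,L}(dx).
\end{equation}
Insert Kendall's identity \eqref{eq:kendall} into \eqref{eq:LG}. The right-hand side of \eqref{eq:A} becomes $\int_0^\infty e^{-\lambda r}B(r)\,dr$, where
\[
B(r)=\int d\ell\;\varphi(\ell)\int\frac xr\,p_r(-x)\,G_{\bt,|\ell|}(dx).
\]
As $\lambda>0$ is arbitrary, $A=B$ almost everywhere.

Both functions are continuous on $(0,\infty)$. For $A$, this is bounded convergence. For $B$, formula \eqref{eq:inv} with $a=2$ shows that $\frac xr\,p_r(-x)$ is continuous in $r$ and bounded by a constant times $e^{-x}$, locally uniformly in $r$. Dominated convergence then applies, by \eqref{eq:LG} with $q=1$. Therefore $A(1)=B(1)$, that is,
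\[
C_\alpha\,\E\big[\varphi(\ell(\cT_k));\,\cT_k\text{ has shape }\bt\big]=\int\varphi(\ell)\,f_\bt(|\ell|)\,d\ell . \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:icrt} and~\ref{prop:stable}, the laws of $\cR_k$ and $\cT_k$ are proportional probability measures on the set of $k$-trees. They are therefore equal. Giving mass $1/k$ to each leaf, we obtain for every $k$ the identity in law in $\mathbb T$
\[
\Big(\cR_k,\,d,\,\frac1k\sum_{j\le k}\delta_{\eta_j}\Big)\overset{(d)}{=}\Big(\cT_k,\,d_\alpha,\,\frac1k\sum_{j\le k}\delta_{V_j}\Big).
\]
These two spaces are subspaces of $\cT$ and $\cT_\alpha$ respectively. As $k\to\infty$, the first measure converges weakly to $\mu$ almost surely, by the definition of $\mu$. The second converges weakly to $\mu_\alpha$ almost surely, by the law of large numbers for empirical measures, applied conditionally on the stable tree. The two sides thus converge almost surely in the Gromov--Prokhorov distance, to $(\cT,d,\mu)$ and to $(\cT_\alpha,d_\alpha,\mu_\alpha)$. Hence these limits have the same law.
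\end{proof}

\end{document}
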